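\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hz}{\widehat z}
\newcommand{\hP}{\widehat P}
\newcommand{\fml}{f_{\mathrm{ML}}}
\newcommand{\ficl}{f_{\mathrm{ICL}}}
\newcommand{\zml}{\widehat z^{\,\mathrm{ML}}}
\newcommand{\zicl}{\widehat z^{\,\mathrm{ICL}}}
\newcommand{\F}{\mathcal F(n,\alpha)}
\newcommand{\N}{\mathcal N_\epsilon}
\newcommand{\pmin}{\pi_{\min}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of optimal recovery by maximum and integrated
conditional likelihood in the Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
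\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Cerqueira and Leonardi:
in the Stochastic Block Model with $k$ communities and unknown parameters,
maximum conditional likelihood recovers the communities exactly above the
Chernoff--Hellinger threshold. The proof rests on two applications of Markov's
inequality. The first places the estimator near the truth. The second shows
that, near the truth, every wrong labeling is improved by correcting a single
node. The argument also gives weak consistency when the degrees diverge, and it
shows that integrated conditional likelihood attains the same threshold, a
question left open by those authors. An appendix treats the threshold itself.
\end{abstract}

\section{Introduction}

Many data sets record which pairs of individuals in a population interact, and
a basic statistical task is to divide the resulting network into groups of
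nodes that connect in the same way. The reference model for this task is the
Stochastic Block Model (SBM) of \citet{holland}. Each of its $n$ nodes has a
hidden label, and two nodes are joined with a probability, of order $\rho_n$,
that is determined by their labels. An estimator of the labels is weakly
consistent if its proportion of errors vanishes, and strongly consistent if it
makes no error with probability tending to one.

The limits of recovery are well understood. For two symmetric communities,
\citet{abh} and \citet{mns} located a sharp threshold for strong consistency in
the regime $\rho_n=\log n/n$. For $k$ communities, \citet{as1} showed that the
threshold is $C(\pi,S)=1$, where $C(\pi,S)$ is the Chernoff--Hellinger constant
defined in \eqref{eq:C}. It can be reached without knowing the parameters, by
the algorithm of \citet{as2} or by spectrally initialized variational EM
\citep{lwy}.

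Those results do not cover the global maximizer of the likelihood. This
estimator was studied by \citet{bc} for $n\rho_n\gg\log n$, and a Bayesian
counterpart by \citet{vv} for $n\rho_n\gg\log^2n$. The main theorem of
\citet{cl} is that the maximum conditional likelihood (ML) estimator is strongly
consistent for $n\rho_n\gg\log n$, and also for $n\rho_n=\log n$ if
$C(\pi,S)>1$. For the integrated conditional likelihood (ICL) estimator their
condition is $C(\pi,S)\ge1+k^2$. They compare the likelihood with a population
criterion defined on confusion matrices, expand that criterion using lemmas of
\citet{vv}, and control the fluctuations through several concentration bounds,
with separate versions for dense and sparse graphs. \citet{arts} adapts this
scheme to a degree-corrected model.

In this work we prove the theorem of \citet{cl} directly from the likelihood, in
two steps. First, the Hellinger affinity bounds the probability that a given
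labeling fits the graph about as well as the truth. This one bound yields weak
consistency, strong consistency for $n\rho_n\gg\log n$, and consistency of the
fitted edge probabilities. Second, a maximizer cannot gain from the correction
of any one of its errors. With the fitted probabilities held fixed, this gives
one linear inequality in the edges for each misclassified node, and a single
Chernoff bound shows that these inequalities are unlikely to hold together. No
population criterion or expansion of the maximized likelihood is needed, and
dense graphs require no separate treatment.

The ingredients have precedents. Bounding likelihood ratios by the Hellinger
affinity is classical \citep[see][]{ws}, and \citet{kw} do so in the planted
bisection model. Counting the possible values of the fitted matrix is the method
of types, used for the SBM by \citet{cwa} and \citet{clm}. The pigeonhole
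argument in Lemma~\ref{lem:dist} comes from the analysis of $k$-means
\citep{lr}. Passing from weak to strong consistency through one-node tests is
the strategy of \citet{as1} and \citet{mns}, and \citet{mm} control the labels
uniformly over parameters near the true one. Our contribution is to combine
these ideas in a way that applies to the global maximizers.

Section~\ref{sec:model} defines the model and the estimators, and
Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} derives
them from the auxiliary results proved in Appendices~\ref{app:weak}
and~\ref{app:strong}, and Section~\ref{sec:discussion} contains some closing
comments. Appendix~\ref{app:critical}, on the case $C(\pi,S)=1$, is not used
elsewhere.

\section{Community detection in the Stochastic Block Model}\label{sec:model}

Fix $k\ge2$, a probability vector $\pi$ on $[k]=\{1,\dots,k\}$ with
$\pmin=\min_a\pi_a>0$, and a symmetric $k\times k$ matrix $S$ with positive
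entries and pairwise distinct columns. Let $0<\rho_n\le1$ be such that
$P=\rho_nS$ has entries in $[0,1]$. The labels $Z=(Z_1,\dots,Z_n)$ are
independent with law $\pi$. Given $Z$, the edge indicators $A_{ij}=A_{ji}$,
$i<j$, are independent Bernoulli variables with means $P_{Z_iZ_j}$. These
assumptions are in force throughout the paper.

For a labeling $y\in[k]^n$, let $n_a(y)$ be the number of nodes with label $a$.
Let $n_{ab}=n_{ab}(y)$ be the number of unordered pairs of distinct nodes with
labels $a$ and $b$, and $o_{ab}=o_{ab}(y)$ the number of edges among these
pairs. The conditional likelihood of $y$ and a symmetric matrix
$Q\in[0,1]^{k\times k}$ is
\[
f(y,Q)=\prod_{i<j}Q_{y_iy_j}^{A_{ij}}(1-Q_{y_iy_j})^{1-A_{ij}}
      =\prod_{a\le b}Q_{ab}^{o_{ab}}(1-Q_{ab})^{n_{ab}-o_{ab}},
\]
with $0^0=1$. It is maximized in $Q$ by the matrix $\hP(y)$ with entries
$o_{ab}/n_{ab}$, where $0/0=0$. Let $\nu$ be the law under which the $Q_{ab}$,
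$a\le b$, are independent Beta$(1/2,1/2)$ variables, and put
\[
\fml(y)=f\bigl(y,\hP(y)\bigr),\qquad \ficl(y)=\int f(y,Q)\,\nu(dQ).
\]
The two modularities of \citet{cl} are $n^{-2}\log\fml$ and $n^{-2}\log\ficl$.
The estimators $\zml$ and $\zicl$ are any maximizers of $\fml$ and $\ficl$,
respectively, over
\[
\F=\{y\in[k]^n\colon n_a(y)\ge\alpha n\text{ for all }a\in[k]\}.
\]
Here $\alpha\ge0$ may depend on $n$, provided $\limsup_n\alpha<\pmin$. In
particular, the unconstrained choice $\alpha=0$ is allowed.

The two criteria are related by a crude form of the bound of \citet{kt}, which
we prove in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:kt}
For $n\ge2$ and all $y\in[k]^n$, we have
$n^{-2k^2}\fml(y)\le\ficl(y)\le\fml(y)$.
\end{lemma}

\section{Weak and strong consistency}\label{sec:results}

Labels can be recovered only up to a permutation $\sigma$ of $[k]$, so the
number of errors is measured by
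\[
L(y,z)=\min_\sigma\,\bigl|\{i\colon y_i\ne\sigma(z_i)\}\bigr|.
\]
We begin with weak consistency. The following statement contains Theorem~3.1 of
\citet{cl}.

\begin{theorem}\label{thm:weak}
Suppose that $n\rho_n\to\infty$, and let $\hz$ be $\zml$ or $\zicl$. There is a
constant $K'=K'(\pi,S)$ such that $L(\hz,Z)\le K'/\rho_n=o(n)$ eventually almost
surely.
\end{theorem}

For strong consistency, write $H_t(s\|r)=(1-t)s+tr-s^{1-t}r^t$ and define
\begin{equation}\label{eq:C}
D_t(b,b')=\sum_a\pi_aH_t(S_{ab}\|S_{ab'}),\qquad
C(\pi,S)=\min_{b\ne b'}\,\max_{t\in[0,1]}D_t(b,b').
\end{equation}
When $\rho_n=\log n/n$ and $C(\pi,S)<1$, no estimator is strongly consistent
\citep{as1}. The main theorem is Theorem~3.2 of \citet{cl}.

\begin{theorem}\label{thm:ml}
We have $\P\bigl(L(\zml,Z)=0\bigr)\to1$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\log n/n\ll\rho_n\le1$;
\item[\rm(ii)] $\rho_n=\log n/n$ and $C(\pi,S)>1$.
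\end{enumerate}
\end{theorem}

One more paragraph of proof gives the same result for the ICL estimator, so the
condition $C(\pi,S)\ge1+k^2$ of \citet[Theorem~3.5]{cl} can be relaxed to the
optimal one.

\begin{theorem}\label{thm:icl}
In cases {\rm(i)} and {\rm(ii)} we also have
$\P\bigl(L(\zicl,Z)=0\bigr)\to1$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

By Hoeffding's inequality, the bound
\begin{equation}\label{eq:typical}
\max_a|n_a(Z)/n-\pi_a|\le n^{-1/4}
\end{equation}
fails with probability at most $2k\exp(-2\sqrt n)$, which is summable. We
therefore condition on $Z=z$, where $z$ satisfies \eqref{eq:typical}, and from
now on $\P$ and $\E$ refer to the conditional law. We always take $n$ large. All
estimates are uniform in $z$, and all constants, including those in $O(\cdot)$,
depend only on $(\pi,S)$. Note that $z\in\F$ and that every true community has
at least $\pmin n/2+2$ nodes.

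Let $M(y)=\{i\colon y_i\ne z_i\}$. At most $\binom nmk^m\le(kn)^m$ labelings
have $|M(y)|=m$. We write $\hz$ for either estimator. Both criteria and the set
$\F$ are invariant under permutations of the labels, so we may assume that
$|M(\hz)|=L(\hz,z)$.

\subsection{Proof of weak consistency}

We measure the distance from a candidate $(y,Q)$ to the truth by
\[
d(y,Q)=\sum_{i<j}\Bigl(\sqrt{Q_{y_iy_j}}-\sqrt{P_{z_iz_j}}\Bigr)^2,
\qquad d(y)=d\bigl(y,\hP(y)\bigr).
\]
This distance controls both the labels and the parameters, and it is unlikely to
be large at the estimator. Both facts are proved in Appendix~\ref{app:weak}.

\begin{lemma}\label{lem:dist}
There is a constant $c>0$ such that, for all $y$ and $Q$,
\begin{enumerate}
\item[\rm(a)] $d(y,Q)\ge c\,n\rho_nL(y,z)$;
\item[\rm(b)] $d(y,Q)\ge c\,n^2\max_{a,b}\bigl(\sqrt{Q_{ab}}-\sqrt{P_{ab}}\bigr)^2$,
provided $|M(y)|\le\pmin n/4$.
\end{enumerate}
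\end{lemma}

\begin{proposition}\label{prop:global}
For every $y\in[k]^n$ and $x\ge0$,
\[
\P\bigl(\hz=y,\ d(y)\ge x\bigr)\le n^{3k^2}\exp(-x/2).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $K=2+2\log k$. Summing Proposition~\ref{prop:global} over the $k^n$
labelings gives
\begin{equation}\label{eq:Kn}
\P\bigl(d(\hz)\ge Kn\bigr)\le n^{3k^2}\exp(-n).
\end{equation}
If $d(\hz)<Kn$, then $L(\hz,z)\le K/(c\rho_n)$ by Lemma~\ref{lem:dist}(a). The
Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{Proof of strong consistency}

The results above suffice for case (i). For case (ii) we need one more bound.
For $i\in M(y)$, let $y^i$ be the labeling obtained from $y$ by resetting the
label of $i$ to $z_i$. Let $\N$ be the set of symmetric matrices $Q$ with
$|Q_{ab}/P_{ab}-1|\le\epsilon$ for all $a,b$. We call $y$
\emph{$\epsilon$-stable} if
\[
\text{for every $i\in M(y)$ there is $Q\in\N$ with }\ f(y^i,Q)\le2f(y,Q).
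\]
The factor $2$ is there only to accommodate the ICL estimator. The next
proposition is proved in Appendix~\ref{app:strong}.

\begin{proposition}\label{prop:local}
Let $\rho_n=\log n/n$. There is a constant $B$ such that, for all
$\epsilon\in[1/\log n,1/2]$ and all $y$ with $1\le m=|M(y)|\le\epsilon n$,
\[
\P(y\text{ is $\epsilon$-stable})\le n^{-m(C(\pi,S)-B\epsilon)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ml}]
(i) If $L(\hz,z)=m$, then $\hz$ is one of at most $(kn)^m$ labelings, and
$d(\hz)\ge cn\rho_nm$ by Lemma~\ref{lem:dist}(a). Since $n\rho_n\gg\log n$,
Proposition~\ref{prop:global} gives, for both estimators,
\[
\P\bigl(L(\hz,z)\ge1\bigr)\le
n^{3k^2}\sum_{m\ge1}\bigl(kn\exp(-cn\rho_n/2)\bigr)^m\to0.
\]

(ii) Fix $\epsilon\in(0,1/2]$ such that $\eta=C(\pi,S)-B\epsilon-1$ is positive.
By Proposition~\ref{prop:local},
\begin{equation}\label{eq:nostable}
\P\bigl(\text{some $y$ with $1\le|M(y)|\le\epsilon n$ is $\epsilon$-stable}\bigr)
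\le\sum_{m\ge1}(kn^{-\eta})^m\to0.
\end{equation}
By \eqref{eq:Kn} we may assume that $d(\hz)<Kn$. Write $\hP=\hP(\hz)$.
Lemma~\ref{lem:dist} gives first $|M(\hz)|=O(n/\log n)$ and then
$\bigl((\hP_{ab}/P_{ab})^{1/2}-1\bigr)^2=O(1/\log n)$. In particular,
\begin{equation}\label{eq:close}
|M(\hz)|=o(\epsilon n),\qquad \max_{a,b}|\hP_{ab}/P_{ab}-1|=o(\epsilon).
\end{equation}
Hence $\hP\in\N$. Moreover $\hz^{\,i}\in\F$ for every $i\in M(\hz)$, because
$\hz^{\,i}$ differs from $z$ at $o(n)$ nodes. For $\hz=\zml$ it follows that
\[
f(\hz^{\,i},\hP)\le\fml(\hz^{\,i})\le\fml(\hz)=f(\hz,\hP).
\]
So $\hz$ is $\epsilon$-stable, and by \eqref{eq:nostable} the set $M(\hz)$ is
empty with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:icl}]
Case (i) was proved above. In case (ii) it remains to show that \eqref{eq:close}
makes $\hz=\zicl$ $\epsilon$-stable. Consider the posterior law
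$\mu(dQ)=f(\hz,Q)\nu(dQ)/\ficl(\hz)$. Under $\mu$, the entry $Q_{ab}$ is
Beta$(o_{ab}+1/2,\,n_{ab}-o_{ab}+1/2)$, where the counts are those of $\hz$ and
$n_{ab}$ is of order $n^2$. Its mean is $\hP_{ab}+O(n^{-2})$ and its variance is
$O(\rho_n/n^2)$. Thus $Q_{ab}/P_{ab}$ has mean $1+o(\epsilon)$ and variance
$o(\epsilon^2)$, and Chebyshev's inequality gives $\mu(\N)>1/2$. For
$i\in M(\hz)$ we have $\hz^{\,i}\in\F$, so
\[
\int\frac{f(\hz^{\,i},Q)}{f(\hz,Q)}\,\mu(dQ)
=\frac{\ficl(\hz^{\,i})}{\ficl(\hz)}\le1.
\]
Therefore the integrand cannot exceed $2$ on all of $\N$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The two steps of the proof deal with the unknown matrix in different ways. The
global step enumerates all possible values of $\hP$. This costs a power of $n$,
which matters only in the logarithmic regime. The local step bounds the effect
of a one-node correction by a single random variable for all $Q$ near $P$, and
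this costs only $n^{O(\epsilon)}$ per error. Since it compares two labelings at
the same $Q$, it applies equally well whether $Q$ is maximized or integrated
out.

As in \citet{cl}, the number of communities is fixed and known, and the entries
of $S$ are positive. Positivity is used only in the logarithmic regime. We have
not considered a growing number of communities or the cost of computing the
estimators.

\appendix

\section{Auxiliary results for weak consistency}\label{app:weak}

\begin{proof}[Proof of Lemma~\ref{lem:kt}]
The upper bound holds because $\nu$ is a probability measure. For the lower
bound, both criteria are products of at most $k^2$ factors, one for each
$a\le b$. Write $N=n_{ab}$ and $u=o_{ab}$. The Beta$(1/2,1/2)$ density exceeds
$1/2$, so the corresponding factor of $\ficl$ is at least
\[
\frac12\int_0^1q^u(1-q)^{N-u}\,dq=\frac1{2(N+1)\binom Nu}
\ge n^{-2}\max_q\,q^u(1-q)^{N-u}.
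\]
Here we used $2(N+1)\le n^2$ and $\binom Nuq^u(1-q)^{N-u}\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
(a) Let $\gamma=\min_{b\ne b'}\max_a(\sqrt{S_{ab}}-\sqrt{S_{ab'}})^2>0$ and
$\lambda=\gamma\pmin n\rho_n/8$. Let $d_i$ be the sum of the terms of $d(y,Q)$
that involve node $i$. Call $i$ \emph{good} if $d_i<\lambda$ and \emph{bad}
otherwise. There are at most $2d(y,Q)/\lambda$ bad nodes.

Suppose that $y_i=y_{i'}$ but $z_i\ne z_{i'}$, and choose $a$ with
$(\sqrt{P_{z_ia}}-\sqrt{P_{z_{i'}a}})^2\ge\gamma\rho_n$. At least $\pmin n/2$
nodes $j\notin\{i,i'\}$ have $z_j=a$, and each of them satisfies
$Q_{y_iy_j}=Q_{y_{i'}y_j}$. Since $(x-u)^2+(x-v)^2\ge(u-v)^2/2$, each
contributes at least $\gamma\rho_n/2$ to $d_i+d_{i'}$. So
$d_i+d_{i'}\ge2\lambda$, and $i$ and $i'$ are not both good.

The sets $\{y_i\colon i\text{ good},\ z_i=a\}$, $a\in[k]$, are therefore
disjoint subsets of $[k]$. If none is empty, they are singletons $\{\sigma(a)\}$
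for a permutation $\sigma$, and there are at least $L(y,z)$ bad nodes. If one is
empty, there are at least $\pmin n/2$ bad nodes. In both cases
$2d(y,Q)/\lambda\ge\pmin L(y,z)/2$, which proves (a).

(b) Every true community has at least $\pmin n/4$ nodes outside $M(y)$. Hence,
for all $a\le b$, the number of terms of $d(y,Q)$ equal to
$(\sqrt{Q_{ab}}-\sqrt{P_{ab}})^2$ is at least a constant times $n^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
For $p,q\in[0,1]$,
\[
\sqrt{pq}+\sqrt{(1-p)(1-q)}
\le\sqrt{pq}+1-\frac{p+q}2
\le\exp\Bigl(-\frac12(\sqrt p-\sqrt q)^2\Bigr).
\]
By independence of the edges, $\E\sqrt{f(y,Q)/f(z,P)}\le\exp(-d(y,Q)/2)$ for
every fixed $Q$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\P\bigl(f(y,Q)\ge n^{-2k^2}f(z,P)\bigr)\le n^{k^2}\exp(-d(y,Q)/2).
\end{equation}
Since $z\in\F$, both estimators satisfy
$\fml(\hz)\ge n^{-2k^2}\fml(z)\ge n^{-2k^2}f(z,P)$; for $\zicl$ this follows
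from Lemma~\ref{lem:kt}. So if $\hz=y$, the event in \eqref{eq:markov} occurs
for $Q=\hP(y)$. For fixed $y$, the matrix $\hP(y)$ has at most
$\prod_{a\le b}(n_{ab}+1)\le n^{2k^2}$ possible values. Sum \eqref{eq:markov}
over those values $Q$ for which $d(y,Q)\ge x$.
\end{proof}

\section{A Chernoff bound for strong consistency}\label{app:strong}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Write $M=M(y)$, and note that $\rho_n\le n^{-1/4}\le\epsilon$. For $i\in M$ and
$j\ne i$, put $r_{ij}=S_{y_iy_j}$ and $s_{ij}=S_{z_iy_j}$.

We first eliminate $Q$. Let $Q\in\N$, $q=Q_{y_iy_j}$ and $q'=Q_{z_iy_j}$. Only
pairs containing $i$ contribute to $\log\bigl(f(y,Q)/f(y^i,Q)\bigr)$, and the
pair $\{i,j\}$ contributes
\[
A_{ij}\log\frac q{q'}+(1-A_{ij})\log\frac{1-q}{1-q'}
=A_{ij}\Bigl(\log\frac{r_{ij}}{s_{ij}}+O(\epsilon)\Bigr)
+\rho_n\bigl(s_{ij}-r_{ij}+O(\epsilon)\bigr).
\]
Also $\log2\le(n-1)\rho_n\epsilon$. So there is a constant $B_0$ such that, for
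all $Q\in\N$,
\[
\log\frac{2f(y,Q)}{f(y^i,Q)}\le\sum_{j\ne i}T_{ij},\qquad
T_{ij}=A_{ij}\Bigl(\log\frac{r_{ij}}{s_{ij}}+B_0\epsilon\Bigr)
+\rho_n(s_{ij}-r_{ij}+B_0\epsilon).
\]
The variables $T_{ij}$ do not depend on $Q$. If $y$ is $\epsilon$-stable, then
$\sum_{j\ne i}T_{ij}\ge0$ for every $i\in M$.

For each $b\ne b'$ fix a maximizer $t(b,b')\in[0,1]$ of $D_t(b,b')$. Put
$t_i=t(z_i,y_i)$ and
\[
T=\sum_{i\in M}t_i\sum_{j\ne i}T_{ij}.
\]
Then $\P(y\text{ is $\epsilon$-stable})\le\P(T\ge0)\le\E\exp(T)$. This
expectation is a product over the pairs of nodes that meet $M$. To bound the
factors we use $\log\E\exp(uA_{ij})\le P_{z_iz_j}(\exp(u)-1)$, valid for all
real $u$.

If $i\in M$ and $j\notin M$, then $y_j=z_j$, so $A_{ij}$ has mean
$\rho_ns_{ij}$. With $r=r_{ij}$, $s=s_{ij}$ and $t=t_i$,
\begin{align*}
\log\E\exp(tT_{ij})
&\le\rho_ns\bigl((r/s)^t\exp(tB_0\epsilon)-1\bigr)+t\rho_n(s-r+B_0\epsilon)\\
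&=-\rho_n\bigl(H_t(s\|r)+O(\epsilon)\bigr).
\end{align*}
There are $n(\pi_a+O(\epsilon))$ nodes $j\notin M$ with $z_j=a$. For fixed $i$,
these bounds therefore add up to
\[
-n\rho_n\bigl(D_{t_i}(z_i,y_i)+O(\epsilon)\bigr)
\le-n\rho_n\bigl(C(\pi,S)-O(\epsilon)\bigr).
\]
If $i,j\in M$, then $t_iT_{ij}+t_jT_{ji}=O(1)A_{ij}+O(\rho_n)$, so the logarithm
of the factor is $O(\rho_n)$. There are at most $m^2\le\epsilon nm$ such pairs.
Since $n\rho_n=\log n$, we conclude that, for a constant $B$,
\begin{equation}\label{eq:mgf}
\E\exp(T)\le n^{-m(C(\pi,S)-B\epsilon)}.
\end{equation}
This is the required bound.
\end{proof}

\begin{remark}
It matters that $t_i$ may depend on $i$. As $D_t(b,b')$ is concave in $t$ and
equals $D_{1-t}(b',b)$, a common exponent guarantees only
$\max_t\min_{b\ne b'}D_t(b,b')=\min_{b\ne b'}D_{1/2}(b,b')$. This is strictly
less than $C(\pi,S)$ when, for instance, $k=2$ and $S_{11}\ne S_{12}=S_{22}$.
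The proof of Theorem~3.2 in \citet{cl} uses a common exponent and then exchanges
the maximum and the minimum. Having one inequality for each misclassified node
avoids that step.
\end{remark}

\section{Recovery at the threshold}\label{app:critical}

\citet{cl} ask whether the ML estimator is strongly consistent when
$C(\pi,S)=1$. We answer this by sharpening the Chernoff bound with the change of
measure of \citet{br}; see \citet{zl} for its use in community detection. We
need the Berry--Esseen theorem \citep[Section~XVI.5]{feller}: if $X_1,\dots,X_N$
are independent and centered and their sum has variance $v>0$, then the
distribution function of $v^{-1/2}\sum_lX_l$ is uniformly within
$6v^{-3/2}\sum_l\E|X_l|^3$ of the standard normal one.

\begin{theorem}
If $\rho_n=\log n/n$ and $C(\pi,S)=1$, then $\P(L(\hz,Z)=0)\to1$ for $\hz=\zml$
and for $\hz=\zicl$.
\end{theorem}

\begin{proof}
Take $\epsilon=1/\log n$. The proofs of Theorems~\ref{thm:ml} and~\ref{thm:icl}
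deduce the $\epsilon$-stability of $\hz$ from \eqref{eq:close}, and they do so
for this $\epsilon$ as well. It suffices to show that \eqref{eq:close} holds
with probability tending to one and that the probability in \eqref{eq:nostable}
tends to zero.

Let $m_0=n/\log^4n$. For $m>m_0$ we have $\binom nmk^m\le(3k\log^4n)^m$. Apply
Proposition~\ref{prop:global} with $x=cm\log n$ to the labelings with
$|M(y)|=L(y,z)=m>m_0$, and with $x=n/\log^2n$ to those with $|M(y)|\le m_0$.
This bounds $\P(d(\hz)\ge n/\log^2n)$ by
\[
n^{3k^2}\Bigl[\sum_{m>m_0}\bigl(3kn^{-c/2}\log^4n\bigr)^m
+(m_0+1)(kn)^{m_0}\exp\Bigl(-\frac n{2\log^2n}\Bigr)\Bigr]\to0.
\]
When $d(\hz)<n/\log^2n$, Lemma~\ref{lem:dist} gives $|M(\hz)|=O(n/\log^3n)$ and
$\hP_{ab}/P_{ab}-1=O((\log n)^{-3/2})$, which imply \eqref{eq:close}.

Now fix $y$ with $1\le m=|M(y)|\le\epsilon n$, and let $T$ be as in
Appendix~\ref{app:strong}. It is an affine function of the $A_{ij}$ with bounded
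coefficients. Under the law $d\widetilde\P=\exp(T)\,d\P/\E\exp(T)$, the $A_{ij}$
are thus independent Bernoulli variables with means of order $\rho_n$. Pick
$i\in M(y)$ and $a$ with $S_{z_ia}\ne S_{y_ia}$. The finitely many numbers
$t(b,b')$ are positive, because $D_0=0<C(\pi,S)$. So the coefficient of $A_{ij}$
in $T$ is bounded away from zero for the nodes $j\notin M(y)$ with $z_j=a$, of
which there are at least $\pmin n/4$. The variance of $T$ under $\widetilde\P$
is therefore at least a constant times $\log n$. As the summands are bounded,
the Berry--Esseen theorem gives
$\widetilde\P(l\le T<l+1)=O((\log n)^{-1/2})$ uniformly in $l$ and $y$. By
\eqref{eq:mgf},
\[
\P(T\ge0)\le\E\exp(T)\sum_{l\ge0}\exp(-l)\,\widetilde\P(l\le T<l+1)
=O\bigl((\log n)^{-1/2}\bigr)\Bigl(\frac{\exp(B)}n\Bigr)^m.
\]
At most $(kn)^m/m!$ labelings have $|M(y)|=m$. Hence the probability in
\eqref{eq:nostable} is at most
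$O((\log n)^{-1/2})\sum_{m\ge1}(k\exp(B))^m/m!$, which tends to zero.
\end{proof}

\end{document}
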